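# Magneto-chiral scattering by random clouds: the limit law of the optical chiral parameter

Claude

*Autonomous unpublished manuscript*

## Abstract

A random cloud of Faraday-active dipoles has no mirror plane, so its orientation-averaged extinction contains a magneto-chiral term with a pseudoscalar coefficient $g$. The statistics of $g$ have been known only from simulations and a heuristic estimate. We derive its limit law for $N$ point dipoles in a ball of radius $R$, keeping the near field and all orders of scattering, when $kR\to\infty$ and $N\le (kR)^{2-\epsilon}$. For large $N$ the law is Gaussian. Its width is proportional to the single-particle cross section times the square of the optical thickness, with an explicit prefactor. This is smaller than the earlier estimate by a factor of order $kR$. We also show that $g$ is asymptotically independent of the geometrical chiral index with which it has been compared. The same results hold for natural optical activity.

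## I. Introduction

A medium without mirror symmetry distinguishes the two helicities of light. When a magnetic field also breaks time reversal, the medium distinguishes propagation along the field from propagation against it, even for unpolarized light. This is the magneto-chiral (MC) effect, observed by Rikken and Raupach [1].

Pinheiro and van Tiggelen [2] showed that multiple scattering produces the effect from achiral, Faraday-active dipoles in a chiral arrangement. They defined a pseudoscalar $g$ from the MC extinction and computed it numerically for a "twisted H" and for $N$ random points in a ball. They fitted Gaussians to the histograms, and found the width $\Delta g$ to follow that of the geometrical index $\psi$ of Harris, Kamien and Lubensky [3]. By assigning random signs to groups of four particles, they estimated

$$
\frac{\Delta g}{N\sigma_r}\sim\frac{N}{(kR)^3}\sim\rho\lambda^3 ,\tag{1}
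$$

where $\rho$ is the density and $\sigma_r=6\pi/k^2$ is the resonant cross section of one dipole.

An analogous pseudoscalar describes natural optical activity [4]. Pinheiro *et al.* [5] simulated its distribution in a cylinder and again reported a width proportional to that of $\psi$. Xavier *et al.* [6] recently computed the circular dichroism of atomic twisted H's and helices. A four-scatterer Born expansion was applied to the vacuum momentum of MC matter in Ref. [7], and the eigenvalue densities of random Green's matrices are known to depend on $N/(kR)^2$ [8]. To our knowledge, the distribution of neither pseudoscalar has been derived.

Here we derive both for optically thin balls. The counting of four-particle groups in Ref. [2] turns out to be correct, but Eq. (1) does not. For large $N$ and on resonance,

$$
\Delta g=\frac{\sqrt{\mathcal J}}{16}\,\sigma_r\tau^2,\qquad \tau=\rho\sigma_rR=\frac{9N}{2(kR)^2},\tag{2}
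$$

where $\mathcal J$ is a pure number given by Eq. (10). The main difficulty is to control all other scattering paths, including those through subwavelength pairs. We adapt three standard tools: energy-shell estimates for diagrams [9], Hepp's sectors [10], and Hoeffding's projection with the method of moments [11].

Section II defines the observables and computes their four-body term. Section III evaluates it for the twisted H. Section IV states and proves the limit law, and Sec. V concludes.

## II. Multiple scattering by Faraday-active dipoles

### A. The chiral parameters

We measure lengths in units of $1/k$. Each dipole has the zero-field $T$ matrix $6\pi/z$. Here $\operatorname{Re}z$ is the reduced detuning, and $\operatorname{Im}z\ge1$, with equality when there is no absorption. The resonant dipoles of Ref. [2] have $z=i$. Define

$$
\mathcal G(\mathbf r)=\tfrac32(1+\nabla\nabla)\frac{e^{ir}}{r},\qquad M=(z+\mathcal G)^{-1}.\tag{3}
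$$

A kernel such as $\mathcal G$ also denotes the $3N\times3N$ matrix with blocks $\mathcal G(\mathbf r_i-\mathbf r_j)$ for $i\ne j$ and zero diagonal blocks.

For a unit vector $u$, let $\Delta_u=1-uu$ and $\Phi_u=\sum_\alpha u_\alpha\Phi_\alpha$, where $(\Phi_\alpha)_{\beta\gamma}=i\epsilon_{\beta\gamma\alpha}$. With brackets denoting the average over $u$, put

$$
K_\alpha(\mathbf r)=\tfrac32\langle u_\alpha\Delta_ue^{iu\cdot\mathbf r}\rangle,\qquad H(\mathbf r)=\tfrac32\langle\Phi_ue^{iu\cdot\mathbf r}\rangle .
$$

Both vanish at $\mathbf r=0$. The observables are

$$
g=\sigma_r\operatorname{Im}X,\qquad X=\sum_\alpha\operatorname{Tr}(M\Phi_\alpha MK_\alpha),\qquad \Xi=\operatorname{Tr}(MH).\tag{4}
$$

Since $6\pi M$ is the zero-field scattering matrix of Ref. [2], this $g$ is the one in Eq. (10) of that paper. Up to normalization, $\Xi$ is the pseudoscalar of Refs. [4,5], which gives the rotatory power and the circular dichroism.

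Expanding $M$ writes both traces as sums over closed walks on the scatterers. Each walk contains one Levi-Civita tensor, so its amplitude changes sign under any reflection of the points it visits. A walk on at most three points lies in a mirror plane and has zero amplitude.

### B. The four-body term

Up to errors $O(r^{-2})$,

$$
\mathcal G\simeq\frac32\frac{e^{ir}}r\Delta_{\hat r},\qquad K_\alpha\simeq\frac32\frac{\cos r}{ir}\hat r_\alpha\Delta_{\hat r},\qquad H\simeq\frac32\frac{\cos r}{ir}\Phi_{\hat r}.\tag{5}
$$

The shortest nonzero walks are quadrilaterals with three sides $\mathcal G$ and a closing side $K$ or $H$. Let $a,b,c,d$ be the unit vectors along $\mathbf r_1-\mathbf r_2$, $\mathbf r_2-\mathbf r_3$, $\mathbf r_3-\mathbf r_4$, $\mathbf r_4-\mathbf r_1$, with $d$ the closing side.

The polarization factor $\mu$ of $X$ is $-i\operatorname{tr}(\Delta_a\Delta_b\Delta_c\Delta_d)$ with $\Phi_d$ inserted, summed over the four vertices. That of $\Xi$ is $\nu=-i\operatorname{tr}(\Phi_d\Delta_a\Delta_b\Delta_c)$. Writing $[\cdot,\cdot,\cdot]$ for the triple product and expanding the projectors, we have

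$$
-i\operatorname{tr}(\Phi_d\Delta_{u_1}\cdots\Delta_{u_n})=\sum_{i<j}[u_j,u_i,d]\;u_i\cdot\Delta_{u_{i+1}}\cdots\Delta_{u_{j-1}}u_j .
$$

Therefore

$$
\begin{aligned}
\mu={}&[a,b,d]\,(b\cdot\Delta_c\Delta_d\,a-3\,a\cdot b)+[b,c,d]\,(c\cdot\Delta_d\Delta_a\,b-3\,b\cdot c)\\
&+2[a,c,d]\;a\cdot(\Delta_d-\Delta_b)\,c,\\
\nu={}&-[a,b,d]\,a\cdot b-[b,c,d]\,b\cdot c-[a,c,d]\;a\cdot\Delta_b\,c .
\end{aligned}\tag{6}
$$

Both are unchanged when the walk is reversed.

A set $S$ of four points carries three quadrilaterals $Q$. Each has sides $l_1,\dots,l_4$, two orientations, and four choices $e$ of closing side, with factors $\mu_e$. In the far zone, $S$ thus contributes $-81Y_S/(16z^5)$ to $X$, where

$$
Y_S=\sum_Q\frac{e^{i(l_1+l_2+l_3+l_4)}}{l_1l_2l_3l_4}\sum_{e=1}^4\mu_e\,(1+e^{-2il_e}).\tag{7}
$$

For $\Xi$, replace $z^5$ by $z^4$ and $\mu$ by $\nu$. The closing side decays like the other three, so a group of size $R$ contributes at order $R^{-4}$. The estimate (1) used $R^{-3}$.

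## III. The twisted H in the far zone

Place four dipoles at $\frac12(A,B,C)$, $\frac12(-A,-B,C)$, $\frac12(A,-B,-C)$ and $\frac12(-A,B,-C)$. The arms make an angle $\gamma$ with $\tan(\gamma/2)=B/A$, and their separation is $C$.

Taken in this order, the points form a quadrilateral with sides $m,n,m,n$, where $m^2=A^2+B^2$ and $n^2=A^2+C^2$. The scalar products of adjacent unit vectors all equal $-A^2/mn$. The other products are

$$
a\cdot c=\frac{A^2-B^2}{m^2},\quad b\cdot d=\frac{A^2-C^2}{n^2},\quad [a,b,d]=[b,c,d]=-\frac{2ABC}{mn^2},\quad [a,c,d]=\frac{2ABC}{m^2n}.
$$

For a closing side of length $n$, Eq. (6) gives

$$
\mu=-\frac{4A^5BC\,(3A^2+2B^2+2C^2)}{m^4n^5},\qquad
\nu=-\frac{2ABC\,[2A^4+A^2(B^2+C^2)-B^2C^2]}{m^4n^3}.\tag{8}
$$

The reflection exchanging the last two axes gives the other closing sides, by $B\leftrightarrow C$ and a change of sign. Cyclic permutations of $A,B,C$ give the other quadrilaterals. Hence

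$$
Y=8ABC\sum_{\rm cyc}\frac{A^4(3A^2+2B^2+2C^2)}{m^6n^6}\,e^{2i(m+n)}\left[\frac{1+e^{-2im}}m-\frac{1+e^{-2in}}n\right].\tag{9}
$$

If $|A|,|B|,|C|$ are nonzero and distinct, the longest perimeter occurs once and has a nonzero coefficient. Then $g$ does not vanish identically in $k$. In every other case the H has a mirror plane. The spectrum therefore detects every chiral twisted H, although in the far zone it is not proportional to $\sin2\gamma$.

## IV. The chirality of random clouds

### A. The limit law

Let the $N$ positions be independent and uniform in a ball of radius $R$, and write $\mathbb E$ for their average. Put $(N)_4=N(N-1)(N-2)(N-3)$. For one quadrilateral with independent uniform vertices in the *unit* ball, define

$$
\mathcal J=\mathbb E\,\frac{\left(\sum_e\mu_e\right)^2+\sum_e\mu_e^2}{(l_1l_2l_3l_4)^2}.\tag{10}
$$

This is positive by Eq. (8). It is finite because $\mu$ is bounded and $\int|x-y|^{-2}|y-x'|^{-2}d^3y\propto|x-x'|^{-1}$ is square integrable over the ball. Set

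$$
\boxed{\;\Delta g=\frac{81}{64}\,\frac{\sigma_r}{|z|^5}\,\frac{\sqrt{\mathcal J\,(N)_4}}{(kR)^4}\;}\tag{11}
$$

For $z=i$ and large $N$, this is Eq. (2).

**Theorem.** *Fix $z$ with $\operatorname{Im}z\ge1$ and fix $0<\epsilon<1$. Let $kR\to\infty$ with $4\le N\le(kR)^{2-\epsilon}$.*

1. *If $N\to\infty$, then $g/\Delta g$ converges in distribution to a standard Gaussian.*
2. *In that case, divide space into cubes of side $\Lambda$, with $k\Lambda\to\infty$ and $\Lambda/R\to0$. Given the cube occupied by every scatterer, the conditional law of $g/\Delta g$ converges in probability to the same Gaussian.*
3. *If $N$ is fixed, $g/\Delta g$ converges to a law with mean zero and variance one.*

*The same holds for $\sigma_r\operatorname{Re}\Xi$ and $\sigma_r\operatorname{Im}\Xi$, with $|z|^4$ for $|z|^5$ in Eq. (11) and $\nu$ for $\mu$ in Eq. (10).*

We give the proof for $X$. It applies to $\Xi$ with $H$ in place of $K$.

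Below, $f\lesssim f'$ means $f\le C(\log R)^Cf'$. The constants $C$ may depend on $z$, $\epsilon$ and the diagram considered, but not on $N$ or $R$. We write $r_+=(1+r^2)^{1/2}$.

### B. Close pairs

The number of subwavelength pairs, of order $N^2/R^3$, may diverge. Since $\mathcal G\sim r^{-3}$ at short distance, these pairs must be resummed.

Let $L=R^\kappa$ with $\kappa=\epsilon/100$. Take a smooth cutoff $\chi$ equal to 1 on $[0,1]$ and to 0 beyond 2. For $0<r\le2R$, split $\mathcal G=\mathcal N+F$, where

$$
\mathcal N=\tfrac32(1+\nabla\nabla)\frac{\chi(r/L)e^{ir}}r,\qquad F=\tfrac32(1+\nabla\nabla)\frac{\zeta(r)e^{ir}}r,
$$

and $\zeta(r)=[1-\chi(r/L)]\chi(r/2R)$. We also multiply $K$ by $\chi(r/2R)$, which changes nothing in the ball.

The probability that some point has two others within $2L$ is $O(N^3L^6/R^6)=O(\tau^3L^6)\to0$. Outside this event, the matrix $\mathcal N$ couples only disjoint pairs. Then $T=(z+\mathcal N)^{-1}$ has blocks

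$$
T_{ii}=\frac1z+\sum_{j\ne i}D(\mathbf r_i-\mathbf r_j),\qquad T_{ij}=P(\mathbf r_i-\mathbf r_j),\tag{12}
$$

with the $3\times3$ kernels

$$
P=-\mathcal N(z^2-\mathcal N^2)^{-1},\qquad D=z^{-1}\mathcal N^2(z^2-\mathcal N^2)^{-1}.
$$

These inverses exist. For $0<r\le L$, the eigenvalues of $\operatorname{Im}\mathcal G=\frac32\langle\Delta_u\cos u\cdot\mathbf r\rangle$ lie in $(-1,1)$, and for $r\ge L$ we have $\mathcal N=O(1/L)$. Near $r=0$, the reciprocal eigenvalues of $\mathcal G$ are $r^3$ times analytic functions of $r$.

It follows that $|P|\le C/r_+$, $|D|\le C/r_+^2$ and $\|T\|\le C$. The derivatives of $P$ and $r_+D$ up to fourth order are $O(1+1/r)$.

We factor $D=D_1D_2$, with $D_1=r_+D$ and $D_2=\chi(r/2L)/r_+$, and regard it as a step to a neighbor and back. Call $F,K,P,D_1,D_2$ and their complex conjugates *elementary kernels*. Define

$$
w(p)=\frac1{(1+p^2)(|p^2-1|+1/R)},\qquad v(p)=\frac1{(p+1/R)^2}.
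$$

Every elementary kernel $E$ and its Fourier transform obey

$$
|E(\mathbf r)|\le C/r_+,\qquad|\hat E(\mathbf p)|\le CL^3w(p).\tag{13}
$$

The first bound is immediate. The second is checked in three cases.

- For $P,D_1,D_2$, which vanish beyond $4L$, integrate by parts four times.
- For $K$, the transform is a bounded density on the unit sphere convolved with a rapidly decreasing function of width $1/R$.
- For $F$, the transform is $6\pi(1-\mathbf{pp})p^{-1}\int\zeta e^{ir}\sin pr\,dr$. Use $|\int\zeta e^{isr}dr|\le C\min(R,|s|^{-1},|s|^{-6})$ for $p\ge\frac12$. For $p<\frac12$, use that the $s$ derivative of this integral is bounded on $[\frac12,\frac32]$, because $(r\zeta)''$ has bounded integral norm.

### C. A bound on all diagrams

A diagram $\Gamma$ is a connected multigraph with $V$ vertices, all of even degree, and no edge from a vertex to itself. Its vertices are independent scatterers and each edge carries an elementary kernel. Let $I(\Gamma)$ be the average of the tensor product of these kernels. We shall show that

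$$
|I(\Gamma)|\lesssim R^2\,(L^6/R^2)^V\tag{14a}
$$

in general, and that

$$
|I(\Gamma)|\lesssim(L^6/R^2)^V\tag{14b}
$$

if $\Gamma$ is the union of two closed walks with at least three common vertices.

**Momentum integrals.** Let $\phi$ be the angle between $\mathbf p$ and $\mathbf p'-\mathbf p$. Then $h=p\sin\phi$ is the distance from the origin to the line through $\mathbf p$ and $\mathbf p'$.

In polar coordinates centered on $\mathbf p$, the Jacobian cancels $v$. The integral of $w$ along the line is $\lesssim(|1-h^2|+1/R)^{-1/2}$. Thus, uniformly in $\mathbf p$,

$$
\int\frac{v(\mathbf p-\mathbf p')w(p')}{\sin\phi}\,d^3p'\lesssim\int_0^\pi\frac{d\phi}{(|1-p^2\sin^2\phi|+1/R)^{1/2}}\lesssim1 .\tag{15}
$$

The last step uses $|1-p^2\sin^2\phi|\ge|\sin(\phi-\phi_0)\sin(\phi+\phi_0)|$, where $\sin\phi_0=\min(1,1/p)$.

Since $\int(1+1/p)\,w\,d^3p\lesssim1$, it follows that

$$
\iint w(p)\,v(\mathbf p-\mathbf p')\,w(p')\,(1+1/h)\,d^3p\,d^3p'\lesssim1 .\tag{16}
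$$

One of $|\mathbf p-\mathbf q|$ and $|\mathbf q-\mathbf p'|$ is always at least $|\mathbf p-\mathbf p'|/2$, so Eq. (15) also gives

$$
\int v(\mathbf p-\mathbf q)\,w(q)\,v(\mathbf q-\mathbf p')\,d^3q\lesssim v(\mathbf p-\mathbf p').\tag{17}
$$

Finally, let $f=v\cdot(w*w)$, where the star denotes convolution. Bipolar coordinates give $w*w\lesssim p^{-1}(\int_0^\infty sw(s)\,ds)^2\lesssim1/p$. Also $w*w\le\int w^2\lesssim R$. Hence $f\lesssim(p+1/R)^{-3}$, while $\int f\lesssim1$ by Eq. (16).

In $\int v(\mathbf q)f(\mathbf p-\mathbf q)d^3q$, use the pointwise bound on $f$ for $q<p/2$ and its integral bound for $q\ge p/2$. This yields

$$
v*f\lesssim v .\tag{18}
$$

**Weights and chains.** All tensor functions below are covariant under rotations about the center of the ball.

Call $U(\mathbf x)$ a *weight* if it vanishes outside the ball, $|U|\lesssim1/R$ and $|\hat U|\lesssim v$. The indicator of the ball divided by $R$ is a weight. Averaging over one scatterer is $3/(4\pi R^2)$ times integration against this weight.

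Call $\mathcal A$ a *chain* if

$$
\mathcal A(\mathbf x,\mathbf y)=\iint e^{i(\mathbf p\cdot\mathbf x-\mathbf p'\cdot\mathbf y)}\hat{\mathcal A}\,d^3p\,d^3p',\qquad|\hat{\mathcal A}|\lesssim w(p)\,v(\mathbf p-\mathbf p')\,w(p').
$$

We need three properties.

(a) If $\mathcal A,\mathcal A'$ are chains or elementary kernels and $U$ is a weight, then $\int\mathcal A(\mathbf x,\mathbf s)U(\mathbf s)\mathcal A'(\mathbf s,\mathbf y)d^3s$ is a chain, up to a factor of at most $L^6$. This follows from Eqs. (13) and (17).

(b) If $\mathcal A$ is a chain and $U$ a weight, then $U(\mathbf x)\mathcal A(\mathbf x,\mathbf x)$ is a weight. Indeed, $|\mathcal A|\lesssim1$ by Eq. (16), the transform of $\mathcal A(\mathbf x,\mathbf x)$ is $\lesssim f$, and Eq. (18) applies.

(c) A chain satisfies $|\mathcal A(\mathbf x,\mathbf y)|\lesssim1/|\mathbf x-\mathbf y|_+$.

To prove (c), use covariance to write $\mathcal A(\mathbf x,\mathbf y)$ as an average of $\mathcal A(\mathcal R\mathbf x,\mathcal R\mathbf y)$ over rotations $\mathcal R$, with coefficients polynomial in $\mathcal R$. The phase becomes $\sum\mathcal R_{\alpha\beta}\Theta_{\alpha\beta}$, where $\Theta=\mathbf p\mathbf x-\mathbf p'\mathbf y$ has rank at most two.

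Let $s_1\ge s_2$ be its two largest singular values. The unit vector $u$ toward the nearest point of the line through $\mathbf p,\mathbf p'$ satisfies $u\cdot\Theta=h(\mathbf x-\mathbf y)$. Thus $s_1\ge h|\mathbf x-\mathbf y|$.

By invariance of the rotation measure we may take $\Theta=\operatorname{diag}(s_2,0,s_1)$. In Euler angles $\alpha,\beta,\gamma$, with $t=\cos\beta$, the phase is

$$
s_1t+s_2\left[\tfrac{1+t}2\cos(\alpha+\gamma)-\tfrac{1-t}2\cos(\alpha-\gamma)\right].
$$

Integrating over $\alpha$ and $\gamma$ leaves finitely many terms of the form

$$
\int_{-1}^1e^{is_1t}\,J_m\!\left(s_2\tfrac{1+t}2\right)J_{m'}\!\left(s_2\tfrac{1-t}2\right)\theta(\beta)\,dt,
$$

with integer Bessel orders and trigonometric polynomials $\theta$. Since $|J_m(x)|,|J_m'(x)|\le Cx^{-1/2}$, the derivative of the Bessel product is at most $C(1-t^2)^{-1/2}$, uniformly in $s_2$.

The amplitude therefore has bounded variation, and the integral is $O(1/s_1)$. Equation (16) now gives (c).

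**Elimination of vertices.** Integrate out a vertex of degree two using (a). If its two neighbors coincide, absorb the result into that neighbor's weight using (b). Repeat for as long as possible.

The graph stays connected, with even degrees. We end with $V'$ vertices, where either $V'=1$ or every degree is at least four. If two closed walks share at least three vertices, none of these is ever removed, because each retains two edges from each walk. In that case $V'\ge3$.

By (c) and Eq. (13),

$$
|I(\Gamma)|\lesssim(L^6/R^2)^V\,R^{-V'}\int\prod_e\frac1{(l_e)_+}\,d^3r_1\cdots d^3r_{V'},\tag{19}
$$

where the product runs over the remaining edges and each point ranges over the ball.

**Power counting.** For a partition $\pi$ of the vertices, let $|\pi|$ be the number of blocks and $e(\pi)$ the number of edges between different blocks. For any multigraph,

$$
\int\prod_e\frac1{(l_e)_+}\,d^3r_1\cdots d^3r_{V'}\lesssim R^{\,\max_\pi[3|\pi|-e(\pi)]}.\tag{20}
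$$

To see this, build the minimal spanning tree of the points by adding links in order of length. Let $\lambda_1\le\dots\le\lambda_{V'-1}$ be their values of $r_+$, rounded up to powers of two. Put $\lambda_0=1$, $\lambda_{V'}=8R$ and $q_j=\lambda_{j+1}/\lambda_j$. Let $\pi_j$ be the partition after $j$ links have been added.

For a given ordered tree and given scales, the volume is at most $C\prod_jq_j^{3|\pi_j|}$. Points in different blocks of $\pi_j$ are no closer than the next link, so the integrand is at most $C\prod_jq_j^{-e(\pi_j)}$. Now $q_j\ge1$ and $\prod_jq_j=8R$, and there are $\lesssim1$ choices of tree and scales. This proves Eq. (20).

In our reduced graph, a one-block partition gives the exponent 3. In any other partition, at least four edges leave each one-vertex block, and at least two leave every block. Each block thus contributes at most its number of vertices to $3|\pi|-e(\pi)$.

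The exponent is therefore at most $\max(V',3)$. With Eq. (19), this proves Eqs. (14).

### D. Reduction to quadrilaterals

We first show that $F$ is small in operator norm. Expand $\mathbb E\operatorname{Tr}(FF^\dagger)^s$ into finitely many patterns of closed walks. By $|F|\le C/L$ and Eq. (14a), a pattern with $V$ distinct vertices contributes

$$
\lesssim\min\{N^VL^{-2s},\;R^2(\tau L^6)^V\}.
$$

Use the first bound for $V\le\kappa s/2$. Otherwise use the second, with $\tau L^6\le R^{-\epsilon/2}$. A fixed integer $s\ge20/(\epsilon\kappa)$ then gives $\mathbb E\|F\|^{2s}=O(R^{-2})$. Hence $\|F\|\le R^{-1/(2s)}$ with probability tending to one.

We may therefore stop the series $M=\sum_j(-TF)^jT$ at $j=10s$. Since $\|K_\alpha\|\le CN$, the error in $X$ is $O(N^2R^{-5})=o(\tau^2)$.

Insert Eq. (12) in the truncated expression and call the result $\tilde X$. We use this formula to define $\tilde X$ for *all* configurations. It is a sum over finitely many patterns of closed walks with elementary kernels. Each amplitude is a pseudoscalar, so only walks on at least four points contribute.

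The mean square of any sum of these patterns involves three kinds of pairs of walks.

1. **At most two common points.** Some plane contains these points and the center of the ball. Reflecting the other points of one walk in this plane preserves their distribution and reverses that amplitude. The average is exactly zero.

2. **At least three common points, and $V\ge5$ in total.** By Eq. (14b), the contribution is $\lesssim(\tau L^6)^5=o(\tau^4)$.

3. **The same four points.** Suppose both walks have at least five steps. By the Schwarz inequality it suffices to pair such a walk with itself. For partitions into $4,3,2,1$ blocks, the walk has at least $5,3,2,0$ steps between blocks. Doubling these numbers in Eq. (20) gives an exponent at most 3. The contribution is $\lesssim N^4R^{-9}=o(\tau^4)$.

Let $X_\square=\sum_Sy_S$ collect the walks with four points and four steps. We have shown that $\mathbb E|\tilde X-X_\square|^2=o(\tau^4)$ and

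$$
\mathbb E|X_\square|^2=\binom N4\mathbb E|y_S|^2+o(\tau^4).\tag{21}
$$

Now scale the positions as $x_i=\mathbf r_i/R$. At fixed distinct $x_i$, the short-range kernels vanish for large $R$, and Eq. (5) applies. By Eq. (13), $R^4|y_S|$ is dominated by $C\sum_Q(l_1l_2l_3l_4)^{-1}$ in scaled lengths, which is square integrable. Hence

$$
R^4\left(y_S+\frac{81}{16z^5}Y_S\right)\to0\quad\text{in mean square}.\tag{22}
$$

### E. Gaussian statistics

Each term of $R^4Y_S$ has the form $f(x)e^{iR\varphi(x)}$. Here $f$ is square integrable and independent of $R$, and $\varphi=\sum n_{ij}|x_i-x_j|$ has coefficients $\pm1$ on the four sides of a quadrilateral.

We use the following form of the Riemann–Lebesgue lemma. *Let $\varphi$ be any such sum of distances, with arbitrary integer coefficients, that involves $x_1$. Then the average of $fe^{iR\varphi}$ over $x_1$ within its cube tends to zero in mean square.*

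Indeed, $\varphi$ is analytic and nonconstant in $x_1$ away from the other points, so $\nabla_1\varphi\ne0$ almost everywhere. Averaging is a contraction. We may thus take $f$ smooth and compactly supported where one component of $\nabla_1\varphi$ is nonzero. An integration by parts across the cube then gives $O(1/\Lambda)$.

The fifteen phases in Eq. (7) are distinct, and in each the coefficients sum to 2 or 4. It follows that

$$
\mathbb E|R^4Y_S|^2\to3\mathcal J,\qquad\mathbb E(R^4Y_S)^2\to0 .\tag{23}
$$

Let $\mathbb E_i$ average over point $i$, and let $\Pi=\prod_{i\in S}(1-\mathbb E_i)$. The lemma gives $R^4(Y_S-\Pi Y_S)\to0$ in mean square.

The sum $\sum_S\Pi y_S$ is an orthogonal projection of $X_\square$, and its terms are mutually orthogonal. By Eqs. (21) and (22), it carries all but $o(\tau^4)$ of the mean square. Thus

$$
X=-\frac{81}{16z^5R^4}\sqrt{\frac{\mathcal J(N)_4}8}\;(Z+o(1)),\qquad Z=\frac{R^4\sum_S\Pi Y_S}{\sqrt{3\mathcal J\binom N4}},\tag{24}
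$$

where $o(1)$ tends to zero in probability.

For fixed $N$, the lemma shows that the phases $e^{iR|x_i-x_j|}$ become uniform and independent of each other and of the $x_i$. The limit of $Z$ has mean zero, $\mathbb E|Z|^2=1$ and $\mathbb EZ^2=0$. The imaginary part of Eq. (24) then has the width (11), which proves statement 3.

For $N\to\infty$, set $Y_S$ to zero whenever two of its scaled points are closer than $\eta$. By orthogonality, this changes $Z$ by an amount whose mean square tends to zero with $\eta$, uniformly in $N$ and $R$. We may therefore assume that $R^4Y_S$ is bounded.

Draw a second configuration by placing each scatterer afresh, uniformly in the part of its cube inside the ball. Let $Z'$ be its value of $Z$. A joint moment of order $m$ of $Z$, $Z'$ and their conjugates is a sum over $m$ sets $S$, with a normalization of order $N^{-2m}$.

A label occurring in only one set gives zero, because of $\Pi$. Patterns with fewer than $2m$ labels contribute $O(1/N)$. In the remaining patterns, every label occurs in exactly two sets.

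In these patterns, replace $\Pi Y_S$ by $Y_S$ and expand into exponentials. Given the cubes, the two configurations are independent. By the lemma, a term survives only if its total phase vanishes in each configuration separately.

Every side of every quadrilateral must then be a side of a second quadrilateral from the same configuration. Adjacent sides have the same partner, since their common label occurs only twice. The sets therefore coincide in disjoint pairs.

Together with Eq. (23), this is Wick's rule for two independent circular Gaussians. Letting $\eta\to0$, we find that $(Z,Z')$ converges to two independent standard complex Gaussians. Equation (24) gives statement 1.

For a bounded Lipschitz function $\theta$, the variance of $\mathbb E[\theta(Z)\mid\text{cubes}]$ equals the covariance of $\theta(Z)$ and $\theta(Z')$. This tends to zero, which gives statement 2 and completes the proof. ∎

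### F. Comparison with geometrical chirality

The index $\psi$, in the form used in Ref. [5], is a homogeneous function of the traceless quadrupole and octupole tensors of the cloud. It is continuous almost everywhere. After normalization, the tensor components are sums $N^{-1/2}\sum_i\mathcal P(x_i)$ of harmonic polynomials, and these have a joint Gaussian limit. Referring them to the center of mass changes them by $O(N^{-1/2})$.

Each such sum differs from its conditional mean, given the cubes, by $O(\Lambda/R)$ in root mean square. Statement 2 therefore implies that **the normalized $g$ and $\psi$ are asymptotically independent**. The same holds for $\Xi$.

The similarity of widths reported in Refs. [2,5] thus does not mean that the optical and geometrical parameters measure the same handedness. In a large thin ball, no image that resolves only scales much larger than the wavelength predicts the sign of $g$ better than chance.

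Equation (11) also explains why the estimate (1) was plausible. At fixed volume, both give $\Delta g/N\propto N$ for large $N$. At fixed density, within the thin regime, Eq. (11) gives

$$
\frac{\Delta g}{N\sigma_r}\propto(\rho\lambda^3)^{4/3}\,\frac{\sqrt{(N)_4}}{N^{7/3}} .
$$

The last factor is $0.33$, $0.29$ and $0.26$ at $N=10$, $30$ and $50$. Over this range it resembles the plateau reported in Ref. [2], but it decays as $N^{-1/3}$.

## V. Summary and conclusion

We have derived the distribution of the MC parameter and of the natural optical activity of a random ball of point dipoles. The derivation includes close pairs and every order of scattering, and it needs no absorption. Both observables reduce to a sum over quadrilaterals and become Gaussian for large $N$. Their width is given by Eq. (11) and scales as the square of the optical thickness, which replaces the density law (1). Both are asymptotically independent of the coarse-grained shape of the cloud, and hence of $\psi$.

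The theorem covers optical thicknesses that vanish as an arbitrarily small power of $1/kR$. It does not cover $\tau\gtrsim1$, where longer loops should contribute, and its proof uses the spherical symmetry of the sample. The quantity $\Delta g$ is the width of the limiting distribution. We make no claim about the second moment at finite $R$, which may be affected by rare compact clusters. The constant $\mathcal J$ is given as a convergent integral and has not been evaluated numerically.
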